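# Deciding the Monadic Theory of Automatic Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every labelled tree whose ancestor order and labels are recognised by finite automata, on words or on trees, has a decidable monadic second-order (MSO) theory. The tree may branch infinitely and its branches need not be well ordered, so the result covers all tree-automatic linear orders. More generally, MSO formulas can be translated backwards along every finite-set interpretation that produces trees from labelled binary trees.

The proof has two parts: (i) a combinatorial bound on the information that an MSO-definable relation carries across a cut of the presentation, and (ii) a procedure that identifies the relation among all those respecting this bound.

As consequences, tree-to-tree MSO set interpretations that define the ancestor order reflect regularity, and strategy synthesis is decidable for games in which imperfect information is specified by a two-tape visibly pushdown automaton.

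## 1 Introduction

Much of the theory of reactive synthesis rests on Rabin's theorem that the MSO theory of the infinite binary tree is decidable [Rab69]. A strategy labels a tree of histories with actions, and the existence of a winning strategy is an MSO property of that tree. Under imperfect information the relevant object is the *information tree*, whose nodes are the classes of histories that the player cannot tell apart. If information arrives through a finite-state observation function [Rei84], this tree is regular and Rabin's theorem applies.

Communication changes the picture. Berwanger and Doyen [BD23] specify indistinguishability by a two-tape automaton, which allows a player to learn an unbounded amount in one round. The information tree then has unbounded degree, and they ask whether the finite-state methods of synthesis extend to such trees. Berwanger, Doyen and Soullard [BDS23] solve the synthesis problem for the subclass of full-information protocols by constructing a finite bisimulation quotient, and leave the general case open. Doyen and Soullard [DS24] use the same quotients to study randomised strategies. What this line of work lacks is a counterpart of Rabin's theorem.

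The question belongs to the theory of automatic structures [KN95, BG00]. These structures have decidable first-order theories, but their MSO theories are in general undecidable, even for disjoint unions of paths. Information trees have a further property, pointed out in [BD23]: their *ancestor order* is automatic. Trees and linear orders with this property have long been studied, for instance with respect to their ranks [Del04, KRS05, Hus13].

The monadic question is difficult even for a tree with a single branch of type $\omega$. Bárány [Bár08] solved it for a hierarchy of lexicographic presentations and conjectured that every automatic $\omega$-word has a decidable MSO theory. Filiot, Lhote and Reynier [FLR25] reduced the conjecture to the statement that string-to-string MSO set interpretations reflect regularity. Colcombet, Lhote and Ohlmann [CLO26] recently proved that statement, by compiling the interpretations into branching machines analysed in [DNP26]. Theirs is the closest earlier result.

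We show that Rabin's decidability theorem holds for all automatic trees. Every word-automatic or tree-automatic labelled tree has a decidable MSO theory, and its MSO-definable relations are effectively regular (Theorem 3). There is no restriction on the degrees or on the order types of the branches. This follows from a translation theorem for the finite-set interpretations of Colcombet and Löding [CL07], which is uniform in an arbitrary infinite input tree (Theorem 2). Our proof does not use the results of [CLO26, DNP26].

The first part of the proof is combinatorial. Cutting the presentation at one position splits the name of each node into two coordinates, so the nodes are arranged in rows and columns. We show that the tree can be dismantled in boundedly many steps, each of which deletes one row or one column from every remaining component. Induction over these steps shows that an MSO-definable relation depends on a bounded amount of information about each coordinate (Theorem 1).

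This bound does not yet tell us which relation a formula defines. However, the relations that respect it can be described by labellings of the input tree, so we can quantify over them. In the second part we single out the correct one. For linear orders we use a condensation argument. For trees we use a parity game whose winning region is given by nested fixed points, each of which again satisfies a bound of the same kind.

Several ingredients have precedents. Viewing a tree-automatic structure as a product is due to Delhommé [Del04], and Huschenbett [Hus13] analysed linear orders on such products. That one coordinate dominates a definable order on homogeneous tuples is also central to [BKL19]. Our dismantling process is modelled on the splitter game of [GKS17]. The condensation argument comes from [LL66, She75], and partitions of countable trees into chains are used in [CD08].

Returning to games, we obtain decidability of synthesis when indistinguishability is recognised by a two-tape visibly pushdown automaton (Theorem 5). This includes full-information protocols with recursive observers, as well as the finite-state case asked about in [BDS23]. Our procedures are nonelementary, which is unavoidable by the lower bound of that paper.

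## 2 Basic Notions

*Trees.* A *tree* is a countable partial order $(T,\le)$ in which every set ${\downarrow}t=\{s\mid s\le t\}$ is a chain, that is, linearly ordered. It may carry finitely many unary predicates, called *labels*. We write ${\uparrow}s=\{t\mid s\le t\}$, and $[s,t]$ and $(s,t)$ for closed and open intervals. Chains are trees.

In a *meet-tree*, any two nodes have a greatest lower bound $s\wedge t$. The *path* between them is $[s\wedge t,s]\cup[s\wedge t,t]$. A set is *connected* if it contains the path between any two of its nodes. The *components* of a set $A$ are its maximal nonempty connected subsets. Two nodes lie in the same component exactly when their path is contained in $A$.

*Types.* The *$k$-type* of a structure, possibly empty, is the set of MSO sentences of quantifier rank at most $k$ that it satisfies. Over a finite relational signature there are finitely many $k$-types. Two sets without structure have the same $k$-type if both have at least $2^k$ elements.

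*Composition.* The *sum* of structures $(A_i)_{i\in I}$ over an index structure $I$ is their disjoint union, expanded by the relation "lie in the same summand" and by the relations of $I$ lifted to elements. We use the composition theorem [She75, BCL08]: from a sentence $\varphi$ of rank $k$ one can compute a sentence that holds in $I$, with each $i$ labelled by the $k$-type of $A_i$, if and only if $\varphi$ holds in the sum.

For countable chains, the set of $k$-types is computable, and so are the following operations on it [She75, CCP18]:

- concatenation, whose unit $1$ is the type of the empty chain;
- the power $e^\omega$ and its mirror image;
- the shuffle $\mathrm{sh}(K)$, which is the type of a sum over $\mathbb Q$ of chains with types in $K$, each type occurring densely.

We put $\mathrm{sh}(\emptyset)=1$.

*Automata.* The *iteration* $M^*$ of a structure $M$ is the tree of finite sequences over $M$, in which the children of each node carry a copy of the relations of $M$. We use Muchnik's theorem in the form proved by Walukiewicz [Wal02]; see also [BB02]. If $M$ has a decidable MSO theory, then so does $M^*$. Moreover, every MSO sentence about labellings of $M^*$ is effectively equivalent to a nondeterministic parity automaton $(Q,q_0,\Delta,\Omega)$.

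Here $\Delta(q,a)$ is an MSO sentence about $Q$-labellings of $M$. A run labels $M^*$ with states, starting from $q_0$, so that the children of a node with state $q$ and letter $a$ satisfy $\Delta(q,a)$. It is accepting if every infinite branch satisfies the *parity condition*: the least priority $\Omega(q)$ seen infinitely often is even.

*Parity games.* Consider a parity game on an arbitrary arena, with priorities $0,\dots,d$ on its rounds. Let $\Phi(Z_0,\dots,Z_d)$ be the set of configurations from which Eve can ensure that the next round either leaves Adam without a move, or has some priority $i$ and ends in $Z_i$. Her winning region is $\nu Z_0\,\mu Z_1\,\nu Z_2\cdots\Phi(Z_0,\dots,Z_d)$ [EJ91, Wal02].

## 3 Automatic Trees

### 3.1 Interpretations

Let $\mathbb B$ be the set $\{0,1\}^*$ with its two successor relations. We call its elements *positions*. A *name* is a tuple, of some fixed length, of finite sets of positions. Equivalently, it is a labelling of $\mathbb B$ that is blank at all but finitely many positions.

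An *interpretation* $\mathcal I$ consists of MSO formulas $\varphi_\le(W;u,u')$ and $\varphi_a(W;u)$ over $\mathbb B$, where $a$ ranges over the labels. The variables $u,u'$ range over names. The *parameter* $W$ is a tuple of arbitrary sets of positions.

We call $W$ *admissible* if $\varphi_\le$ defines a preorder on a nonempty set of names, the formulas $\varphi_a$ define unions of its equivalence classes, and the quotient is a tree. We denote this tree by $\mathcal I(W)$. Thus $u$ names a node exactly when $u\le u$, and a node may have many names. We regard relations on nodes as relations on their names.

A *translation* of an MSO formula $\varphi(x_1,\dots,x_n)$ along $\mathcal I$ is an MSO formula $\varphi^*$ such that

$$\mathcal I(W)\models\varphi(u_1,\dots,u_n)\iff\mathbb B\models\varphi^*(W;u_1,\dots,u_n)$$

for all admissible $W$ and all names $u_i$ of nodes. First-order formulas have obvious translations. The difficulty lies with set quantifiers, which range over sets of sets of positions.

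A tree is *tree-automatic* if it is given by an interpretation without parameter. Equivalently, its nodes are named by finite trees, and its order and labels are recognised by synchronous tree automata [Rab69, CL07]. Word-automatic trees are the case where all names lie on one branch of $\mathbb B$.

### 3.2 Width

Let $X,Y$ be nonempty sets. A tuple in $(X\times Y)^n$ has an $X$-part $\bar x\in X^n$ and a $Y$-part $\bar y\in Y^n$. An $n$-ary relation on $X\times Y$ has *width at most $r$* if there are colourings

$$\alpha:X^n\to\{1,\dots,r\},\qquad\beta:Y^n\to\{1,\dots,r\}$$

such that membership depends only on $(\alpha(\bar x),\beta(\bar y))$. For example, the relations "same $X$-coordinate" and "same $Y$-coordinate" have width at most $2$.

Throughout, *bounded* means bounded by a number computable from the formulas, arities and bounds already given. Bounds never depend on $X$, $Y$ or $W$.

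**Lemma 1.** *A relation that is first-order definable from relations of bounded width has bounded width.*

*Proof.* Adding, permuting or identifying variables does not increase the width. For Boolean combinations, take products of colourings. For an existential quantifier, colour $\bar x$ by $\{\alpha(\bar x,x)\mid x\in X\}$ and $\bar y$ by $\{\beta(\bar y,y)\mid y\in Y\}$. ∎

Each position $v$ presents the set of names as a product $X\times Y$: a name consists of its restriction to the subtree at $v$ and its restriction to the remaining positions. This defines the width *at $v$* of a relation on names.

**Lemma 2.** *A relation on names defined by an MSO formula over $\mathbb B$, with any parameter, has bounded width at every position.*

*Proof.* Let $k$ be the rank of the formula. Mark $v$ and its parent, if any. Colour each of the two parts by its $k$-type, with the parameter and the names as labels. By composition, these two types determine whether the formula holds. ∎

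The converse is a Myhill–Nerode argument with advice, as in [KRSZ12].

**Lemma 3.** *Given $n$ and $r$, one can compute an MSO formula $\gamma_r(V;u_1,\dots,u_n)$ such that every $n$-ary relation on names with width at most $r$ at every position is defined by $\gamma_r$ for some $V$.*

*Proof.* View a tuple of names as a single labelling, blank almost everywhere. Call two such labellings of the subtree at $v$ equivalent if exchanging them never affects membership in the relation. There are at most $r$ classes. Number them so that the blank labelling has class $1$.

The class at $v$ is a function of the letter at $v$ and the classes at its two children. Let $V$ record the table of this function at each position, together with the accepted classes at the root. The formula $\gamma_r$ asserts that there is a map from positions to $\{1,\dots,r\}$ that equals $1$ wherever the subtree is blank, follows the tables elsewhere, and is accepted at the root. ∎

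By quantifying over $V$, we can therefore range over a family that contains all relations of width at most $r$ at every position. By Lemma 2, every member of this family has bounded width.

## 4 Trees over a Product

In this section we fix a meet-tree $T$ whose nodes are named by elements of a product $X\times Y$. We assume that its order has width at most $r$, witnessed by colourings $\alpha$ and $\beta$. We show that MSO-definable relations have bounded width.

### 4.1 Rows and columns

The *row* of $a\in X$ is the set of nodes that have a name $(a,y)$. The *column* of $b\in Y$ is the set of nodes that have a name $(x,b)$. Rows and columns are called *lines*.

**Lemma 4.** *Let $s_0,\dots,s_4$ be a weakly increasing or weakly decreasing sequence of nodes, with names $(a_i,b_i)$. Suppose that $\alpha(a_i,a_j)$ and $\beta(b_i,b_j)$ depend only on the sign of $j-i$. Then the path between $s_2$ and $s_4$ meets the row of $a_1$ or the column of $b_1$.*

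*Proof.* Put $s_{ij}=(a_i,b_j)$. Whether $s_{ij}\le s_{kl}$ holds depends only on the signs of $k-i$ and $l-j$. In particular $s_{ij}\le s_{ij}$, so each $s_{ij}$ names a node.

Let $\sqsubseteq$ stand for $\le$ in the increasing case and for $\ge$ in the decreasing case. For $1\le i,j\le3$ we have $s_0\sqsubseteq s_{ij}\sqsubseteq s_4$. Since $T$ is a tree, these nine nodes are pairwise comparable.

If $s_{22}\sqsubseteq s_{31}$, then $s_{31}$ lies on the path and in the column of $b_1$. Otherwise $s_{31}\sqsubseteq s_{22}$. The pairs $(s_{31},s_{22})$ and $(s_{22},s_{13})$ have the same signs, so $s_{22}\sqsubseteq s_{13}$. Then $s_{13}$ lies on the path and in the row of $a_1$. ∎

We define the *depth* of connected sets by induction. Only the empty set has depth at most $0$. A connected set $P$ has depth at most $d+1$ if there is a line $\Lambda$ such that every component of $P\setminus\Lambda$ has depth at most $d$. By induction on $d$, having depth at most $d$ is inherited by connected subsets.

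**Lemma 5.** *The depth of $T$ is bounded.*

*Proof.* Suppose that $T$ does not have depth at most $n^2$. Then we can perform the following step $n^2$ times in succession: delete any line we like, and pass to a suitable component of what remains. After $e$ steps we keep a component that does not have depth at most $n^2-e$.

We construct connected sets $T=P_1\supseteq\dots\supseteq P_n$ and nodes $t_j\in P_j$. Choose $t_j\in P_j$ arbitrarily, and fix a name of $t_i\wedge t_j$ for each $i<j$. Obtain $P_{j+1}$ by deleting the row and the column of each of these names, one line at a time. Fewer than $n^2$ steps are needed in total.

For $i<j<l$, the nodes $t_i\wedge t_j$ and $t_j\wedge t_l$ are comparable. If $n$ is large, Ramsey's theorem gives a long sequence of indices $i_1<i_2<\cdots$ on which this comparison always has the same direction. The nodes

$$s_m=t_{i_{2m-1}}\wedge t_{i_{2m}}$$

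then form a monotone sequence. The connected set $P_{i_{2m-1}}$ contains $s_m,s_{m+1},\dots$, and it avoids the lines through the chosen names of $s_1,\dots,s_{m-1}$.

A second application of Ramsey's theorem gives five of these nodes that satisfy the hypothesis of Lemma 4. The path between the third and the fifth avoids both lines through the second, which contradicts that lemma. The value of $n$ needed is computable from $r$. ∎

### 4.2 Blocks

Let $P$ be connected and let $S\subseteq P$ be closed under meets. The *blocks* are the singletons $\{s\}$ with $s\in S$ and the components of $P\setminus S$. Write $K(u)$ for the block of $u$. For distinct blocks, put $K\prec K'$ if some node of $K$ is below some node of $K'$. Let ${\downarrow}S$ be the downward closure of $S$.

**Lemma 6.**

1. *For components $K,K'$, we have $K\prec K'$ if and only if $K\prec\{s\}\prec K'$ for some $s\in S$.*
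2. *For nodes $u,t$ in distinct blocks, we have $u<t$ if and only if $u\in{\downarrow}S$ and $K(u)\prec K(t)$.*

*Proof.* If $u<t$ lie in distinct blocks, then $[u,t]$ meets $S$. This gives both forward implications. The converse in (1) follows by transitivity; here $K\ne K'$, since no element of $S$ lies between two nodes of one component.

For the converse in (2), let $u\le s\in S$. Choose $u'\in K(u)$, $t'\in K(t)$ and $s'\in S$ with $u'\le s'\le t'$. We show that $u\le s'\le t$.

If $u\in S$, then $u=u'\le s'$. Otherwise, consider $s\wedge s'\in S$. It is comparable with $u$ and satisfies $u\wedge u'\le s\wedge s'$. It cannot lie in $[u\wedge u',u]\subseteq K(u)$, so $u<s\wedge s'\le s'$.

If $t\in S$, then $s'\le t'=t$. Otherwise, $s'$ cannot lie in $[t\wedge t',t']\subseteq K(t)$, so $s'<t\wedge t'\le t$. ∎

### 4.3 Bounding the width

Consider a family $(P_p)$ of labelled connected subsets of $T$, possibly empty, indexed by the tuples $p$ over $X\times Y$ of some fixed length. The family has *bounded width* if the relations "$u\in P_p$" and "$u\in P_p$ carries label $a$", in the variables $(p,u)$, have bounded width.

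**Lemma 7.** *For all $d$ and $k$, every $k$-type $\theta$, and every family of bounded width, the relation "$P_p$ has depth at most $d$ and $k$-type $\theta$" has bounded width.*

*Proof.* We use induction on $d$, for all families at once. For $d=0$ the set $P_p$ must be empty, and Lemma 1 applies.

For the step from $d$ to $d+1$, let $\Lambda_c$ be the column through $c\in X\times Y$. Call $(p,c)$ *good* if all components of $P_p\setminus\Lambda_c$ have depth at most $d$. These components form a family of bounded width: to $(p,c,u)$ we assign the component of $u$, or the empty set if there is none. Hence goodness has bounded width, by the induction hypothesis and Lemma 1. We show that

$$R=\{(p,c)\mid(p,c)\text{ is good and }P_p\text{ has type }\theta\}$$

has bounded width. The same then holds for rows by symmetry, and the lemma follows by quantifying over $c$.

*The index structure.* For good $(p,c)$, let

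$$S=\{s\wedge s'\mid s,s'\in P_p\cap\Lambda_c\}.$$

This subset of $P_p$ is closed under meets, because in a tree the meet of finitely many nodes is the meet of two of them. The *tag* of a block records whether it is contained in $S$, and its $k$-type with ${\downarrow}S$ as an additional label. Let $I$ be the set of blocks, equipped with $\prec$ and the tags.

By Lemma 6(2), the order of $P_p$ is definable without quantifiers in the sum of the blocks over $I$. By composition, the $k$-type of $P_p$ is determined by the $k'$-type of $I$, for a bounded $k'$. Put $N=2^{k'}$.

Call two blocks *twins* if they have the same tag and stand in the same relations $=,\prec,\succ$ to every $\{s\}$ with $s\in S$. By Lemma 6(1), whether $K\prec K'$ holds depends only on the twin classes of $K$ and $K'$. So $I$ is obtained from a sum of unstructured sets, one for each twin class. By composition we get:

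> (∗) A substructure of $I$ that retains at least $\min(N,|C|)$ members of each twin class $C$ has the same $k'$-type as $I$.

*Profiles.* Consider the following relations in the variables $p,c,u,u',s,s'$. Each includes the requirement that $(p,c)$ is good and that the nodes mentioned belong to $P_p$.

- (a) $(p,c)$ is good.
- (b) $K(u)$ has a given tag.
- (c) $K(u)$ and $K(u')$ stand in a given relation $=,\prec$ or $\succ$.
- (d) $s,s'\in\Lambda_c$, and $K(u)$ and $\{s\wedge s'\}$ stand in a given relation $=,\prec$ or $\succ$.

All have bounded width. For (c) and (d), this follows from Lemma 1. For (b) we also apply the induction hypothesis to the labelled components of $P_p\setminus S$. They have depth at most $d$, since each is contained in a component of $P_p\setminus\Lambda_c$.

Fix colourings that witness these widths. The *profile* of a tuple over $Y$ lists, for each of these relations, the $Y$-colours of all tuples formed from its entries, with repetitions allowed. Tuples of bounded length have boundedly many profiles. If we replace the $Y$-coordinates by a tuple with the same profile and keep the $X$-coordinates, then (a)–(d) are preserved.

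Let $\bar y$ be the $Y$-part of $(p,c)$. For each profile of a tuple of the form $(\bar y,y_1,\dots,y_N)$, choose one tuple $(y_1,\dots,y_N)$ that realises it. Let $\bar z$ be the concatenation of the chosen tuples, padded by repetitions to a fixed bounded length. Note that $\bar z$ depends only on $\bar y$. Let $I_0$ be the substructure of $I$ on the blocks that contain a node named $(x,z_i)$, for some $x\in X$ and some $i$.

*The structures $I_0$ and $I$ have the same $k'$-type.* Take $j\le N$ distinct blocks of one twin class, containing nodes named $u_i=(x_i,y_i)$ for $i\le j$. There are entries $y_1^*,\dots,y_j^*$ of $\bar z$ such that $(\bar y,y_1^*,\dots,y_j^*)$ and $(\bar y,y_1,\dots,y_j)$ have the same profile. Put $u_i^*=(x_i,y_i^*)$.

By (b) and (c), the $u_i^*$ name nodes in $j$ distinct blocks with the original tag. These blocks belong to $I_0$. Every element of $S$ has the form $(x,b)\wedge(x',b)$, where $b$ is the $Y$-coordinate of $c$ and hence an entry of $\bar y$. By (d), the block $K(u_i^*)$ is therefore a twin of $K(u_i)$. Thus (∗) applies.

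*Conclusion.* Colour $\bar y$ by the profile of $(\bar y,\bar z)$. Suppose that $(p,c)$ and $(p',c')$ have the same $X$-part, and that their $Y$-parts have the same colour. By (a), both are good or neither is. If both are good, then by (b) and (c) the map $K(x,z_i)\mapsto K(x,z_i')$ is a well-defined isomorphism between their structures $I_0$. Hence $P_p$ and $P_{p'}$ have the same $k$-type.

Membership in $R$ thus depends only on the $X$-part and on the colour of the $Y$-part. Colouring each $X$-part by the set of colours with which it belongs to $R$ shows that $R$ has bounded width. ∎

Given a formula $\varphi(x_1,\dots,x_n)$, apply Lemma 7 to the family in which $P_p$ is the whole tree, with the $n$ nodes named by $p$ as additional labels. Lemma 5 supplies the depth, and we obtain the following.

**Theorem 1.** *Given an MSO formula $\varphi(x_1,\dots,x_n)$ and a number $r$, one can compute a number $r'$ with the following property. If a meet-tree is named over a product, and its order and labels have width at most $r$, then the relation defined by $\varphi$ has width at most $r'$.*

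## 5 Translating Monadic Formulas

We now construct translations. It suffices to treat sentences, since the names of finitely many nodes can be added to the parameter and the nodes marked by labels.

### 5.1 Chains

Let $L$ be a labelled chain. Fix $k$, and let $\Theta$ be the set of $k$-types of countable chains. Write $\lambda(t)$ for the type of $\{t\}$, and $f(s,t)$ for the type of the open interval $(s,t)$.

A *candidate* is a map $g$ from the pairs $s<t$ to $\Theta$ such that

$$g(s,u)=g(s,t)\,\lambda(t)\,g(t,u)\qquad\text{whenever }s<t<u.$$

The map $f$ is a candidate. We design tests that no other candidate passes.

A candidate $g$ assigns *values* to each convex set $J$. The empty set has the single value $1$. The values of a nonempty $J$ are the products $m\,\lambda(x)\,m'$, where $x\in J$, and $m$ and $m'$ are a left and a right value at $x$. The *right values* at $x$ are:

- $1$, if $x=\max J$;
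- $g(x,y)\lambda(y)$, if $x<y=\max J$;
- if $J$ has no maximum, all $g(x,y)e^\omega$ such that $x<y\in J$ and cofinally many $z>y$ in $J$ satisfy
$$\lambda(y)g(y,z)=e\quad\text{and}\quad\lambda(y)g(y,z')=\lambda(z)g(z,z')\text{ for some }z'>z\text{ in }J.$$

Left values are defined symmetrically. The third clause is the merging condition familiar from the theory of Büchi automata. The statement that $J$ has a given value is first-order in $L$, $g$ and $J$.

**Lemma 8.** *If $g$ agrees with $f$ on all pairs in $J$, then $J$ has exactly one value, namely its type.*

*Proof.* It suffices to show that the type of $\{y\in J\mid y>x\}$ is the unique right value at $x$. This is clear if $J$ has a maximum, so assume that it has none.

By Ramsey's theorem there is a cofinal sequence $x<y_0<y_1<\cdots$ in which all intervals $[y_i,y_j)$ have the same type $e$. Then $y_0$ and $e$ satisfy the third clause, so a right value exists.

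Conversely, let $y$ and $e$ satisfy the clause. Choose witnesses $z_1<z_1'<z_2<z_2'<\cdots$ cofinal in $J$. The intervals $[z_i,z_i')$ and $[y,z_i')$ have the same type. Appending $[z_i',z_{i+1})$ shows that $[z_i,z_{i+1})$ has the type of $[y,z_{i+1})$, which is $e$. As $[y,z_1)$ also has type $e$, the value $g(x,y)e^\omega$ is correct. ∎

A *condensation* is an equivalence on $L$ with convex classes. We say that $g$ *passes* a condensation if $g(s,t)=m\cdot\mathrm{sh}(K)\cdot m'$ holds for all inequivalent $s<t$, all $m,m'\in\Theta$ and all $K\subseteq\Theta$ that satisfy the following premises:

1. The part of the class of $s$ strictly above $s$ has value $m$, and the part of the class of $t$ strictly below $t$ has value $m'$.
2. Every class strictly between those of $s$ and $t$ has a value in $K$.
3. For all $\theta\in K$ and all inequivalent $s'<t'$ in $[s,t]$, some class strictly between those of $s'$ and $t'$ has value $\theta$.

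This is again a first-order condition. The candidate $f$ passes every condensation. Indeed, its values are the true types by Lemma 8. If $K=\emptyset$ there are no intermediate classes, and otherwise they form a shuffle of $K$.

**Lemma 9.** *Given an interpretation $\mathcal I$ and an MSO sentence, one can compute a translation that is correct whenever $\mathcal I(W)$ is a chain.*

*Proof.* Let $k$ be the rank of the sentence and $L=\mathcal I(W)$. For a candidate $g$, let $E_g$ relate two nodes if $g$ and $f$ agree on all pairs in the closed interval between them. Since both maps are candidates, $E_g$ is transitive, and it is a condensation.

We claim that if $g$ passes $E_g$, then $g=f$. Otherwise $E_g$ has at least two classes. For inequivalent $s<t$, let $K(s,t)$ be the set of types of the classes strictly between those of $s$ and $t$. Choose $s<t$ so that $K=K(s,t)$ is minimal under inclusion. Then $K(s',t')=K$ for all inequivalent $s'<t'$ in $[s,t]$.

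On convex subsets of classes, the values of $g$ are the true types, by Lemma 8. So each such pair $s',t'$ satisfies premises 1–3 with the same $m,K,m'$ for $g$ as for $f$. It follows that $g(s',t')=f(s',t')$. For equivalent pairs this equality holds by definition. Hence $s$ and $t$ are related by $E_g$, a contradiction.

By Lemma 2 and Theorem 1, the relations $f(s,t)=\theta$ have width at most some computable $r$ at every position. Consider the candidates that are defined by instances of $\gamma_r$, one instance for each $\theta\in\Theta$. By Lemma 3, they include $f$. For each of them, $E_g$ is first-order definable from $\le$, $f$ and $g$. By Lemmas 1 and 2, it has width at most some computable $r'$ at every position, so it is defined by an instance of $\gamma_{r'}$.

Thus $f$ is the only candidate defined by instances of $\gamma_r$ that passes all condensations defined by instances of $\gamma_{r'}$. This description is expressible in MSO over $\mathbb B$. The translation asserts that such a candidate gives $L$ a value that contains the sentence. ∎

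### 5.2 Pre-processing

To cut a tree into chains, we need nodes that represent its branching points and the directions leaving them.

Consider a meet-tree whose nodes are partitioned by labels into *heads* and *forks*. For a head $h$ and a fork $w>h$, a *pendant head* of $[h,w]$ is a head outside $[h,w]$ that is an immediate successor of a fork $x\in[h,w]$. We say that it is pendant *at $x$*. The tree is *split* if:

- it has a least node, the *root*, which is a head;
- every head has a fork above it;
- for every head $h$ and fork $w>h$, the set ${\uparrow}h\setminus[h,w]$ is the disjoint union of the sets ${\uparrow}h'$ over the pendant heads $h'$ of $[h,w]$.

**Lemma 10.** *From an interpretation $\mathcal I$ one can compute an interpretation $\mathcal I'$ such that, for every $W$ admissible for $\mathcal I$, the tree $\mathcal I'(W)$ is split and contains $\mathcal I(W)$ as a substructure marked by a label.*

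*Proof.* Let $T=\mathcal I(W)$. The forks are the sets ${\downarrow}s\cap{\downarrow}t$ for $s,t\in T$, ordered by inclusion. They form a meet-tree, because an intersection of finitely many sets ${\downarrow}s$ is the intersection of two of them. The map $t\mapsto{\downarrow}t$ embeds $T$.

A *direction* at a fork $x$ is a class of the forks above $x$ under the equivalence $y\wedge y'>x$. For each direction, insert a head immediately above $x$ and below all members of the direction. Add a further head as the root. The result is a meet-tree.

Let $h$ be a head and $w>h$ a fork. A fork $t\in{\uparrow}h\setminus[h,w]$ lies above the head of its direction at $t\wedge w$, and this head is pendant. A head in ${\uparrow}h\setminus[h,w]$ is either pendant or the successor of such a fork. Distinct pendant heads are incomparable, so no node lies above two of them. Hence the tree is split.

Forks are described by pairs of nodes of $T$, and heads other than the root by pairs of forks. The order and labels are first-order definable from these descriptions. Since tuples of names are names, we obtain $\mathcal I'$. ∎

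It therefore suffices to translate sentences over split trees. Fix a split tree $T$ and an enumeration of its nodes. The enumeration is used only in proofs and need not be definable.

Starting from the root, choose a fork $w(h)>h$ for the current head $h$, and continue with all pendant heads of $[h,w(h)]$, which we call the *children* of $h$. This generates a tree $D$ of heads, whose *segments* $[h,w(h)]$ are pairwise disjoint. As $T$ is split, we have:

> (†) A node $t$ lies in no segment if and only if $D$ has an infinite branch all of whose heads are below $t$.

We call $(D,w)$ a *decomposition* if the segments cover $T$. To see that one exists, choose each $w(h)$ so that the segment contains the first node of ${\uparrow}h$ in the enumeration. Along an infinite branch below $t$, these first nodes would be pairwise distinct and would all come no later than $t$, which is impossible.

### 5.3 A game for monadic sentences

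Let $Q$ be a finite set of states and $N\ge1$. Suppose that $\eta$ assigns a state to each pendant head of $[h,w]$. The *tally* of $x\in[h,w]$ is the vector in $\{0,\dots,N\}^Q$ that counts, up to $N$, the heads pendant at $x$ in each state.

Given sentences $(\delta_q)_{q\in Q}$, a *$q$-move at $h$* is a pair $(w,\eta)$ such that the chain $[h,w]$, with its labels and tallies, satisfies $\delta_q$.

**Lemma 11.** *From an MSO sentence $\varphi$ one can compute $Q$, an initial state $q_0$, priorities $\Omega$, a number $N$ and MSO sentences $(\delta_q)$ with the following property. For every split tree $T$ and every decomposition $(D,w)$, we have $T\models\varphi$ if and only if there is a map $\rho:D\to Q$ such that:*

- *the root has state $q_0$;*
- *for every $h\in D$, the fork $w(h)$ and the states of the children of $h$ form a $\rho(h)$-move at $h$;*
- *every infinite branch of $D$ satisfies the parity condition.*

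*Proof.* Let $M$ be $\mathbb Q\times\mathbb N$ with the preorder $\preceq$ that compares first coordinates. It is MSO-interpretable in $\mathbb B$, so its MSO theory is decidable.

For $h\in D$ we build a labelled structure $M_h$. For each $x\in[h,w(h)]$, form one $\preceq$-class consisting of the node $x$ with its labels, marked *real*, the heads pendant at $x$, marked *pendant*, and countably infinitely many blank elements. Put a blank copy of $M$ on each side of this class, and concatenate the results along the segment. The classes form a countable dense order without endpoints, so $M_h$ is a labelled copy of $M$.

Now label $M^*$. Its root is marked pendant and stands for the root of $T$. The children of the node that stands for $h\in D$ are labelled as $M_h$, and the pendant ones stand for the children of $h$. The children of all other nodes are blank.

The real nodes of $M^*$ correspond bijectively to the nodes of $T$. Moreover, $x\le y$ holds in $T$ exactly when some sibling $x'\succeq x$, possibly $x$ itself, is $y$ or an ancestor of $y$. Hence $\varphi$ can be rewritten as a sentence about labellings of $M^*$, independently of $T$ and of the decomposition. Let $(Q,q_0,\Delta,\Omega)$ be an equivalent automaton.

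Let $G$ be the set of pairs $(q,a)$ such that the automaton, started in $q$, accepts the labelling with $a$ at the root and blanks elsewhere. This set is computable, since the MSO theory of $M^*$ is decidable.

An accepting run exists exactly when there is a map $\rho:D\to Q$ that satisfies the initial condition, the parity condition, and the following local condition at each $h$. The states of the pendant elements of $M_h$ extend to all of $M_h$ so that $\Delta(\rho(h),\mathit{pendant})$ holds and every other element has its pair of state and letter in $G$.

The local condition is an MSO property of $M_h$ with states on its pendant elements. This structure is a sum over $[h,w(h)]$. For $N$ large enough, the type of the summand at $x$, to the required rank, can be computed from the labels and the tally of $x$. The composition theorem yields the sentences $\delta_q$. ∎

We do not assume that any decomposition is definable. Instead, we let one player build it, while the other forces her to cover the tree.

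The *configurations* of the game are the pairs $(h,q)$ of a head and a state. A *round* starting at $(h,q)$ proceeds as follows.

1. Adam chooses a *target* $t\ge h$.
2. Eve chooses a $q$-move $(w,\eta)$ at $h$.
3. Adam chooses a pendant head $h'$ of $[h,w]$, and the configuration becomes $(h',\eta(h'))$. If $h'\le t$, the round continues at step 2 with the same target. Otherwise it ends.

A player who cannot move loses. Eve also loses if some round never ends. She wins a play with infinitely many rounds if its states satisfy the parity condition.

**Lemma 12.** *Eve wins from $(\mathit{root},q_0)$ if and only if $T\models\varphi$.*

*Proof.* If $T\models\varphi$, then Eve follows a decomposition and a map $\rho$ given by Lemma 11. Every play follows a branch of $D$. Each round ends by (†), and infinite plays satisfy the parity condition.

Conversely, fix a winning strategy for Eve. Let Adam always choose as target the first node of ${\uparrow}h$ in the enumeration, and consider all his choices of pendant heads. Each head is reached in at most one way. Eve's moves therefore define a tree $D$ with maps $w$ and $\rho$, and these satisfy the three conditions of Lemma 11.

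It remains to show that the segments cover $T$. Otherwise, by (†), some infinite play stays below a node $t$. Since Eve wins this play, it has infinitely many rounds. Their targets are pairwise distinct, because the target of a finished round lies above no later head. But all of them come no later than $t$ in the enumeration, a contradiction. ∎

### 5.4 Fixed points

Call a formula *translatable* if, for every interpretation, we can compute a translation that is correct whenever the tree is split. Free set variables are treated as labels supplied by the interpretation.

Atomic formulas are translatable. Translatable formulas are effectively closed under Boolean operations and first-order quantification. They are also closed under substituting translatable formulas for set variables, since a translation can serve as the definition of a label. Any additional free first-order variables are absorbed into the parameter.

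**Lemma 13.** *Let $\varphi_1,\dots,\varphi_m$ be translatable formulas in the variables $x,\bar y,Z_1,\dots,Z_m$ that define a monotone operator on tuples of sets $\bar Z$. Then the components of its least and greatest fixed points are defined by translatable formulas.*

*Proof.* Absorb $\bar y$ into the parameter. The least fixed point is MSO-definable in the tree. By Lemma 2 and Theorem 1, its components have width at most some computable $r$ at every position. By Lemma 3, they are defined by instances of $\gamma_r$.

The least fixed point is therefore the intersection of those prefixed points whose components are defined by instances $\gamma_r(V_i;\cdot)$. It is contained in each of them, and it is one of them.

To express this, extend the interpretation by parameters $V_i$ and labels $Z_i=\gamma_r(V_i;\cdot)$. We restrict to those $V_i$ that define sets of nodes, which is an MSO condition. The statement that $\bar Z$ is a prefixed point is translatable along the extended interpretation, and we quantify universally over the $V_i$. The greatest fixed point is treated dually. ∎

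**Lemma 14.** *For each $q$, the set of heads $h$ such that Eve wins from $(h,q)$ is defined by a translatable formula.*

*Proof.* For sets $\bar A=(A_{q'})_{q'\in Q}$, let $\mathrm{Move}_q(h,\bar A)$ state that there is a $q$-move $(w,\eta)$ at $h$ with $h'\in A_{\eta(h')}$ for all pendant heads $h'$. We first show that this formula is translatable.

Call a tally $\kappa$ *feasible* at $x\in[h,w]$ if it arises from an assignment of states to the heads pendant at $x$ that respects $\bar A$. This means that there are disjoint sets of exactly $\kappa(q')$ such heads in $A_{q'}$, for $q'\in Q$, and that each remaining head pendant at $x$ lies in some $A_{q'}$ with $\kappa(q')=N$. So feasibility is first-order definable.

Assignments at different nodes $x$ are independent. Hence $\mathrm{Move}_q(h,\bar A)$ holds exactly when, for some fork $w>h$, one can choose a feasible tally at each point of $[h,w]$ so that $\delta_q$ holds. This is an MSO property of the chain $[h,w]$ with additional labels for feasibility. That chain is given by an interpretation with $h$ and $w$ added to the parameter, so Lemma 9 applies.

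Next we describe one round. Its priority is the least priority of its configurations, omitting the last one. We represent a set of configurations by one set of heads for each state, and likewise for the triples below.

Given sets of configurations $Z_0,\dots,Z_d$ and a target $t$, let $H$ be the least set of triples with the following closure property. It contains $(h,q,i)$ whenever there is a $q$-move $(w,\eta)$ at $h$ such that every pendant head $h'$, with $q'=\eta(h')$, satisfies

$$\begin{cases}(h',q',\min(i,\Omega(q')))\in H&\text{if }h'\le t,\\(h',q')\in Z_i&\text{otherwise.}\end{cases}$$

This is the usual attractor construction, with the third component recording the least priority seen so far in the round. Consequently, $(h,q)\in\Phi(Z_0,\dots,Z_d)$ holds exactly when $(h,q,\Omega(q))\in H$ for every target $t\ge h$.

The operator defining $H$ is obtained from the formulas $\mathrm{Move}_q$ by substitution, and it is monotone in $H$ and in the $Z_i$. By Lemma 13, $\Phi$ is translatable. Applying Lemma 13 another $d+1$ times gives the winning region $\nu Z_0\,\mu Z_1\cdots\Phi$. ∎

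Lemmas 10, 12 and 14 together give a translation of every sentence, and every step is effective. This proves our main result.

**Theorem 2.** *Given an interpretation $\mathcal I$ and an MSO formula $\varphi(x_1,\dots,x_n)$ over labelled trees, one can compute an MSO formula $\varphi^*$ such that, for every admissible parameter $W$ and all names $u_1,\dots,u_n$ of nodes,*

$$\mathcal I(W)\models\varphi(u_1,\dots,u_n)\iff\mathbb B\models\varphi^*(W;u_1,\dots,u_n).$$

In particular, $\mathcal I(W)$ has a decidable MSO theory whenever $(\mathbb B,W)$ has one. When there is no parameter, Rabin's theorem gives the following.

**Theorem 3.** *It is decidable whether a given tree-automatic labelled tree satisfies a given MSO sentence. Every MSO-definable relation on its nodes is effectively regular in the given presentation. In particular, this holds for all word-automatic and tree-automatic labelled linear orders.*

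## 6 Expressiveness

We describe two classes of objects that interpretations capture, and then show that the hypotheses of Theorem 2 are needed.

*Transductions.* An MSO set interpretation on finite trees defines its output on tuples of sets of input nodes. Encode the input tree as the parameter $W$. If the interpretation defines the ancestor order of the output, Theorem 2 applies. For ranked outputs, the index of each node among its siblings is given as a label. Since regularity coincides with MSO-definability on finite trees, we obtain the following extension of the string-to-string theorem of [CLO26].

**Theorem 4.** *Consider an MSO set interpretation from finite trees to finite trees with their ancestor order, or to finite words with their linear order. The inverse image of every regular language is effectively regular.*

*Games.* We use the model of [BDS23]. A game has a finite set $\Gamma$ of moves, each supported by one action of the player. In each round the player chooses an action and the environment chooses a move that it supports. An *indistinguishability relation* $\sim$ is a length-preserving equivalence on $\Gamma^*$ such that $\tau c\sim\tau'c'$ implies that $\tau\sim\tau'$ and that $c,c'$ have the same action. Strategies and the colouring of histories are constant on its classes. A strategy is winning if the colour sequence of every play that follows it lies in a given $\omega$-regular language.

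Call a game *visibly pushdown* if:

- its moves are divided into three kinds, namely calls, returns and internal moves, and indistinguishable histories have the same sequence of kinds;
- the relation $\sim$ is recognised by a visibly pushdown automaton [AM04] that reads pairs of moves of the same kind;
- the histories of each colour form a visibly pushdown language.

When all moves are internal, these are the games given by two-tape finite automata. The pushdown class is strictly larger. For example, let the player confuse two calls $a,b$ and learn which one occurred at the matching return $r$. Then $a^{m+1}r^n\sim ba^mr^n$ holds exactly when $n\le m$, so $\sim$ is not regular.

The class also contains the full-information protocols whose observations are computed by deterministic visibly pushdown machines, provided that the active player sees the kinds. As in [BDS23, Section 6], the two-tape automaton simulates all machines on both histories and maintains the set of players who distinguish them.

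**Theorem 5.** *The information tree of a visibly pushdown game has a decidable MSO theory, uniformly in the game. It is decidable whether the player has a winning strategy.*

*Proof.* We name a history by a finite binary tree. The first move is placed at the root. A matched return is placed at the right child of its call. Every other move is placed at the left child of the preceding move.

The moves then occur in the lexicographic order of their positions, and the matching relation is the right-child relation. Conversely, a finite labelled tree names a history exactly when its right-child relation is the matching of the word read in lexicographic order. This condition is MSO-definable, and so is the prefix relation between histories.

Histories with the same sequence of kinds occupy the same positions. Visibly pushdown languages are effectively MSO-definable from the order and the matching [AM04]. Hence $\sim$ and the colours are MSO-definable on names.

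Put $\tau\le\tau'$ if $\tau$ is indistinguishable from a prefix of $\tau'$. The quotient of this preorder is the information tree, which we label with colours and last actions. It is tree-automatic, so Theorem 3 applies.

By [BDS23, Lemma 1], the strategies of the game correspond to the assignments of actions to the nodes of the information tree, and corresponding strategies produce the same colour sequences. A winning strategy therefore exists exactly when there is an assignment such that every branch following it has a winning colour sequence. This is an MSO sentence. ∎

Theorem 5 decides the existence of a winning strategy. We make no claim about the memory that such a strategy requires.

*Limits.* Three natural relaxations of our hypotheses lead to undecidability.

1. The ancestor order cannot be replaced by the successor relation. The configuration graph of a deterministic Turing machine that logs its transitions is an automatic disjoint union of paths, and halting is expressible over it in MSO.
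2. Trees cannot be replaced by arbitrary partial orders. The componentwise order on $\mathbb N^2$ is automatic and defines the infinite grid.
3. Names cannot be allowed to be infinite sets. One could then interpret the real line, whose MSO theory is undecidable [She75, GS82].

## References

[AM04] R. Alur and P. Madhusudan. Visibly pushdown languages. In *Proc. of STOC*, 2004.

[Bár08] V. Bárány. A hierarchy of automatic ω-words having a decidable MSO theory. *RAIRO Theor. Informatics Appl.*, 42(3), 2008.

[BB02] D. Berwanger and A. Blumensath. The monadic theory of tree-like structures. In *Automata, Logics, and Infinite Games*, LNCS 2500. Springer, 2002.

[BCL08] A. Blumensath, T. Colcombet, and C. Löding. Logical theories and compatible operations. In *Logic and Automata: History and Perspectives*. Amsterdam University Press, 2008.

[BD23] D. Berwanger and L. Doyen. Observation and distinction. Representing information in infinite games. *Theory of Computing Systems*, 67(1), 2023.

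[BDS23] D. Berwanger, L. Doyen, and T. Soullard. Synthesising full-information protocols. arXiv:2307.01063, 2023.

[BG00] A. Blumensath and E. Grädel. Automatic structures. In *Proc. of LICS*, 2000.

[BKL19] M. Bojańczyk, S. Kiefer, and N. Lhote. String-to-string interpretations with polynomial-size output. In *Proc. of ICALP*, 2019.

[CCP18] O. Carton, T. Colcombet, and G. Puppis. An algebraic approach to MSO-definability on countable linear orderings. *Journal of Symbolic Logic*, 83(3), 2018.

[CD08] B. Courcelle and C. Delhommé. The modular decomposition of countable graphs. Definition and construction in monadic second-order logic. *Theoretical Computer Science*, 394, 2008.

[CL07] T. Colcombet and C. Löding. Transforming structures by set interpretations. *Logical Methods in Computer Science*, 3(2), 2007.

[CLO26] T. Colcombet, N. Lhote, and P. Ohlmann. Expregular functions. arXiv:2602.21019, 2026.

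[Del04] C. Delhommé. Automaticité des ordinaux et des graphes homogènes. *Comptes Rendus Mathématique*, 339(1), 2004.

[DNP26] L. Dartois, L. T. D. Nguyễn, and C. Peyrat. Tree transducers of linear size-to-height increase (and the additive conjunction of linear logic). arXiv:2605.03928, 2026.

[DS24] L. Doyen and T. Soullard. Regular games with imperfect information are not that regular. arXiv:2403.20133, 2024.

[EJ91] E. A. Emerson and C. S. Jutla. Tree automata, mu-calculus and determinacy. In *Proc. of FOCS*, 1991.

[FLR25] E. Filiot, N. Lhote, and P.-A. Reynier. Lexicographic transductions of finite words. In *Proc. of MFCS*, 2025.

[GKS17] M. Grohe, S. Kreutzer, and S. Siebertz. Deciding first-order properties of nowhere dense graphs. *Journal of the ACM*, 64(3), 2017.

[GS82] Y. Gurevich and S. Shelah. Monadic theory of order and topology in ZFC. *Annals of Mathematical Logic*, 23, 1982.

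[Hus13] M. Huschenbett. The rank of tree-automatic linear orderings. In *Proc. of STACS*, 2013.

[KN95] B. Khoussainov and A. Nerode. Automatic presentations of structures. In *Logic and Computational Complexity*, LNCS 960. Springer, 1995.

[KRS05] B. Khoussainov, S. Rubin, and F. Stephan. Automatic linear orders and trees. *ACM Transactions on Computational Logic*, 6(4), 2005.

[KRSZ12] A. Kruckman, S. Rubin, J. Sheridan, and B. Zax. A Myhill–Nerode theorem for automata with advice. In *Proc. of GandALF*, 2012.

[LL66] H. Läuchli and J. Leonard. On the elementary theory of linear order. *Fundamenta Mathematicae*, 59, 1966.

[Rab69] M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Transactions of the AMS*, 141, 1969.

[Rei84] J. H. Reif. The complexity of two-player games of incomplete information. *Journal of Computer and System Sciences*, 29(2), 1984.

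[She75] S. Shelah. The monadic theory of order. *Annals of Mathematics*, 102(3), 1975.

[Wal02] I. Walukiewicz. Monadic second-order logic on tree-like structures. *Theoretical Computer Science*, 275, 2002.
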